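\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\enc}{\mathsf{Enc}}
\newcommand{\dec}{\mathsf{Dec}}
\newcommand{\BSC}{\mathsf{BSC}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\dist}{\mathsf{dist}}

\title{A Simple Deterministic Rateless Code\\ for the Binary Symmetric Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The encoder of a rateless code emits an endless stream, and each receiver listens for as long as its own channel requires. Applebaum, David and Even gave a deterministic rateless code that achieves the capacity of every binary symmetric channel. For $k$-bit messages and any $\beta=\omega(1)$, it takes time $\beta$ per bit and has error probability $2^{-\Omega(k/\beta)}$. Most of their proof is spent on building and analyzing one infinite generating matrix, which serves as an inner code.

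We give a short proof of their theorem in which no inner code is chosen. Following Justesen, we give different blocks different matrices and use all matrices of a fixed finite shape equally often. The analysis then reduces to the textbook bound for a random linear code. The same proof shows that every window of consecutive bits achieves capacity, which answers a question from their paper.
\end{abstract}

\section{Introduction}

Suppose that a message $m\in\F^k$ is broadcast to many receivers, each of which hears it through a binary symmetric channel (BSC) with its own crossover probability $p$. The sender knows none of these probabilities. A receiver needs about $k/C(p)$ bits, where $C(p)$ is the capacity of its channel, so no single block length suits everybody. A \emph{rateless code} maps $m$ to an infinite sequence. It achieves capacity if, for every $p$, slightly more than $k/C(p)$ bits of the sequence suffice to recover $m$.

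A random linear code has this property but comes with no efficient decoder. Efficient randomized constructions were found for erasure channels~\cite{Lub02,Sho06}, Gaussian channels~\cite{ETW12}, and the BSC~\cite{BIPS12}. Applebaum, David and Even~\cite{ADE14} removed the randomness for the BSC, while keeping the running time almost linear and the error almost exponentially small. They later extended the result to all memoryless binary-input output-symmetric channels~\cite{ADE18}. We consider only the BSC, and our comparisons refer to the proof in~\cite{ADE14}.

\subsection{Our Results}

We give a simpler proof of the main theorem of~\cite{ADE14}, in the following slightly stronger form.

\begin{theorem}[Main theorem]\label{thm:main}
For every $\beta=\beta(k)=\omega(1)$ there is a deterministic, linear, systematic rateless code $(\enc,\dec)$ with these properties.
\begin{itemize}
\item (\textbf{Capacity achieving}) For every $\delta>0$ there is a $k_0$ such that, for all $k\ge k_0$, all $m\in\F^k$, all $p\in(0,\frac12)$ with $C(p)>\delta$, and all $n\ge k/(C(p)-\delta)$,
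\[
\Pr_{e\sim\BSC(p)}\bigl[\dec(\enc(m,[1:n])+e)\ne m\bigr]\le 2^{-k/\beta}.
\]
\item (\textbf{Efficiency}) For all large $k$, an $n$-bit prefix is encoded and decoded in time at most $n\beta$, and also by circuits of depth $O(\log n)$.
\item (\textbf{Late joining}) The same error bound holds for any $n$ consecutive bits of the stream, provided that the decoder is told where they start.
\end{itemize}
\end{theorem}

Neither algorithm depends on $p$ or $\delta$. The first two items contain Theorem~1.1 of~\cite{ADE14}, where the depth is $O(\beta+\log n)$. The third item was posed there as an open problem. Freezing the one parameter of our construction also gives their second theorem.

\begin{theorem}\label{thm:weak}
If the code may depend on $\delta$, then Theorem~\ref{thm:main} holds with error $2^{-\Omega(k)}$, time $O(n)$ and depth $O(\log n)$, where the constants depend only on $\delta$.
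\end{theorem}

\paragraph{Comparison to earlier work.}
Like~\cite{ADE14}, we use concatenation~\cite{For66} with an outer code of Spielman's type~\cite{Spi96,GI05} whose rate tends to one, and we transmit the inner codewords in interleaved order. The difference lies in the inner code. Theirs is grown row by row by an algorithm that splits large weight classes, marks the members of small ones, and elevates the lightest words. Its analysis requires a bound on the weight distribution, a separate bound on the distance, and an extension of Poltyrev's theorem. Here all of this is replaced by Lemma~\ref{lem:inner}, which is Elias's random coding argument~\cite{Eli55}.

Letting the inner code range over a whole ensemble is Justesen's idea~\cite{Jus72}. Delsarte and Piret~\cite{DP82} and Cheraghchi~\cite{Che09} used it to achieve capacity, and Bauwens and Zimand~\cite{BZ20} used it to derandomize channel-independent encoders. The last two works also use Spielman-type outer codes and are the closest to ours, but they fix the rate in advance. Finite codes that have good distance in cyclic windows appear in the work of Haeupler and Velingker~\cite{HV16}. Our contribution is to observe that Justesen's idea, applied to a periodic ensemble, serves all rates at once. Rateless polar codes~\cite{LTCS15,HHM15} offer another route to capacity. They inherit the running time and error probability of polar codes, which fall short of Theorem~\ref{thm:main}.

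\subsection{Overview of our construction}

Consider first a short block $x\in\F^b$. If we send $Ax$ for a random matrix $A$, then slightly more than $b/C(p)$ noisy bits determine $x$, except with probability $2^{-\Omega(b)}$. We need to remove the randomness and to handle long messages efficiently.

\subsubsection{Derandomization}

In the definition of capacity, $p$ and $\delta$ are fixed while the length grows. Each receiver therefore needs only $O(b)$ rows of $A$, and $b^2$ rows are eventually enough for any given receiver. So we take $A$ to have $b^2$ rows and repeat them periodically. There are at most $2^{b^3}$ such matrices, and a long message has far more blocks than that. We let block $j$ use the matrix whose entries are the binary digits of $j$. For every channel and every number of received rows, the expected fraction of badly received blocks is then \emph{equal} to the corresponding probability for a random matrix. We never need to know which matrices are good, or whether a good matrix can be extended.

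\subsubsection{Making the code efficient}

Each block is decoded by exhaustive search, which is cheap when $b$ grows slowly. The outer code adds a $1/b$ fraction of redundancy and corrects a $1/b^{O(1)}$ fraction of errors. This is far more than the $2^{-\Omega(b)}$ fraction that we expect, so a Chernoff bound finishes the proof.

\subsection{Discussion}

The inner code of~\cite{ADE14} is of independent interest: it is a single infinite matrix all of whose prefixes have a nearly binomial weight distribution. We do not reprove its existence. Our point is that the main theorem does not need it. Our bounds take effect only for very long messages, and we make no claim of practicality. We do not know whether one code, independent of $\delta$, can have both linear-size circuits and error $2^{-\Omega(k)}$.

\section{Rateless Codes}

\paragraph{Notation.}
We write $\wt$ and $\dist$ for Hamming weight and distance, and take logarithms to base~$2$. The notation $e\sim\BSC(p)$ means that the bits of $e$ are independent and equal $1$ with probability $p$. The capacity is $C(p)=1-H(p)$, where $H$ is the binary entropy function. We use two standard estimates for vectors of length $s$. By Hoeffding's inequality, $\Pr[\wt(e)\ge(p+\eta)s]\le\exp(-2\eta^2s)$ for $\eta>0$. For $q\le\frac12$, at most $2^{H(q)s}$ vectors have weight at most $qs$.

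\begin{definition}[rateless code]
A rateless code consists of two deterministic algorithms. The encoder $\enc$ assigns to each $m\in\F^k$ an infinite binary sequence, whose first $n$ bits are denoted by $\enc(m,[1:n])$. The decoder $\dec$ receives $k$ and a finite string, and returns a word in $\F^k$. The code is \emph{linear} if each bit of the sequence is a linear function of $m$, and \emph{systematic} if the sequence begins with $m$.
\end{definition}

\paragraph{Conventions.}
Time is measured on a RAM with words of logarithmic size, and circuits have bounded fan-in. The value $\beta(k)$ is a parameter available to both algorithms. A prefix shorter than $k$ is just a copy of part of $m$ and cannot determine it, so we assume $n\ge k$.

\section{An Inefficient Ensemble of Inner Codes}\label{sec:inner}

For an integer $b\ge2$, let $\A$ be the set of all binary $b^2\times b$ matrices whose first $b$ rows form the identity matrix. Its size is $Q=2^{b^3-b^2}$. Rows are numbered from $0$, and $A_S$ is the submatrix of $A$ formed by a set $S$ of rows.

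\begin{definition}
A noise vector $e$ is \emph{bad} for a matrix $G$ if $\wt(e+Gx)\le\wt(e)$ for some $x\ne0$.
\end{definition}

If $e$ is not bad for $G$, then for every $x_0$ the unique $x$ that minimizes $\dist(Gx,Gx_0+e)$ is $x_0$. Badness does not depend on the transmitted word, which will let us average over blocks that carry different data.

\begin{lemma}\label{lem:inner}
For every $\gamma>0$ there is a $c>0$ with the following property. Let $p\in(0,\frac12)$, and let $S$ be a set of $s\ge1$ rows with $b/s\le C(p)-\gamma$. Then, for a uniform $A\in\A$ and an independent $e\sim\BSC(p)$,
\[
\Pr[\,e\text{ is bad for }A_S\,]\le 2\cdot2^{-cb}.
\]
\end{lemma}

\begin{proof}
For every fixed $v\in\F^s$,
\begin{equation}\label{eq:hit}
\Pr_A[\,A_Sx=v\text{ for some }x\ne0\,]\le 2^{b-s}.
\end{equation}
Indeed, suppose that $S$ contains $r$ of the identity rows. These leave $2^{b-r}$ candidates for $x$, and each nonzero candidate satisfies the other $s-r$ equations with probability $2^{r-s}$.

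By uniform continuity there is an $\eta>0$, depending only on $\gamma$, such that $|H(q)-H(q')|\le\gamma/2$ whenever $|q-q'|\le\eta$. Since $H(\frac12)-H(p)=C(p)>\gamma$, we have $p+\eta<\frac12$. Hence the set $B$ of vectors of weight at most $(p+\eta)s$ has size at most $2^{(H(p)+\gamma/2)s}$. If $e$ lies in $B$ and is bad, then $A_Sx=e+e'$ for some $x\ne0$ and some $e'\in B$. Apply~\eqref{eq:hit} for each fixed $e$, with a union bound over $e'$. This gives
\[
\Pr[\,e\text{ is bad}\,]\le\Pr[e\notin B]+|B|\,2^{b-s}\le\exp(-2\eta^2s)+2^{-\gamma s/2}.
\]
As $s\ge b$, we may take $c=\min\{2\eta^2,\gamma/2\}$.
\end{proof}

\section{Efficient Rateless Codes}\label{sec:concat}

We now place the whole ensemble under one outer code and prove both theorems.

\paragraph{Inner Codes.}
For $j\ge0$, let $A^{(j)}\in\A$ be the matrix whose $b^3-b^2$ free entries are the binary digits of $j\bmod Q$.

\paragraph{Outer Code.}
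We use a high-rate version of Spielman's linear-time code~\cite{Spi96}. The proof in~\cite{ADE14} takes such a code from~\cite{GI05} as a black box, and a reader who does the same can skip the appendix. Since the published versions differ in their parameters, Appendix~\ref{app} proves the exact statement below.

\begin{lemma}[after Spielman]\label{lem:outer}
There is an absolute constant $a$ such that, for all $b\ge2$ and $k\ge16b$, there is a systematic binary linear code of dimension $k$ and length at most $k+k/b$ that can be decoded from any $k/b^a$ or fewer errors. Encoding and decoding are deterministic, and can be done in time $O(k)$ and also in depth $O(\log k)$, with absolute constants.
\end{lemma}

\begin{construction}\label{con}
Let $b\ge2$ and $k\ge2^{b^3}$. Let $L$ be the least multiple of $Q$ with $bL\ge k+k/b$. Since $b^2Q\le2^{b^3}\le k$, we have
\begin{equation}\label{eq:L}
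bL\le k+k/b+bQ\le(1+2/b)k .
\end{equation}
\begin{itemize}
\item The \emph{encoder} applies the outer code to $m$, pads the result with zeros, and writes it row by row into a $b\times L$ array. Let $x_0,\dots,x_{L-1}\in\F^b$ be the columns. The stream consists of rounds $i=0,1,2,\dots$ of $L$ bits each. Bit $j$ of round $i$ is coordinate $i\bmod b^2$ of $A^{(j)}x_j$.
\item The \emph{decoder} receives $n$ consecutive noisy bits. It keeps the first $b^2$ complete rounds among them, or all complete rounds if there are fewer. Let $s$ be the number of rounds kept, and let $S$ be the set of their $s$ distinct residues modulo $b^2$. For each $j$, it tries all $x\in\F^b$ and picks one for which $A^{(j)}_Sx$ is closest to the $s$ bits received for column $j$. It then removes the padding from the resulting array and runs the outer decoder.
\end{itemize}
\end{construction}

The code is linear. It is systematic because the first $b$ rounds spell out the array, which begins with $m$. Encoding takes time $O(k+nb)$, and decoding takes time $O(k+L\,2^bb^3)$. By~\eqref{eq:L}, both are $O(n\,b^22^b)$. In parallel, each transmitted bit is a parity of at most $b$ entries of the array. Each column is decoded in depth $O(b\log b)$, by computing all $2^b$ distances and running a tournament. Since $b^3\le\log k$, both algorithms have depth $O(\log k)\le O(\log n)$.

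\begin{claim}\label{claim}
For every $\delta>0$ there is a $b_0$ such that the following holds for all $b\ge b_0$ and $k\ge2^{b^3}$. If $C(p)>\delta$ and $n\ge k/(C(p)-\delta)$, then for every message and every window of $n$ consecutive bits, the decoder errs over $\BSC(p)$ with probability at most $2^{-k/(2b^{a+1})}$.
\end{claim}

\begin{proof}
Put $R=C(p)-\delta\in(0,1)$, and assume $b\ge4+8/\delta$. By~\eqref{eq:L}, the number of complete rounds in the window is at least
\[
\frac nL-2\ \ge\ \frac{b}{(1+2/b)R}-2\ \ge\ \frac{b-4}{R}.
\]
So either $s\ge(b-4)/R$ or $s=b^2$. In both cases $b/s\le R+4/(b-4)\le C(p)-\delta/2$, and Lemma~\ref{lem:inner} applies with $\gamma=\delta/2$.

Let $X$ count the columns $j$ whose noise vector is bad for $A^{(j)}_S$, and let $u=k/b^{a+1}$. If $X\le u$, then the decoded array has at most $bu=k/b^a$ wrong bits, and the outer decoder returns $m$. Every matrix in $\A$ is used by exactly $L/Q$ columns. Therefore
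\[
\E X=L\cdot\Pr_{A,e}[\,e\text{ is bad for }A_S\,]\le 2k\cdot2^{-cb}\le u/4,
\]
where the last step holds once $b$ is large in terms of $\delta$. Different columns have independent noise, so $X$ is a sum of independent indicators $X_j$, and $\E\,2^X=\prod_j(1+\E X_j)\le\exp(\E X)$. By Markov's inequality,
\[
\Pr[X>u]\le2^{-u}\exp(u/4)\le2^{-u/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Construction~\ref{con} with the largest integer $b$ that satisfies $2^{b^3}\le\min\{\beta,k\}$. (For the finitely many $k$ that admit no such $b\ge2$, repeat $m$ forever and decode by majority.) Then $b\to\infty$ as $k\to\infty$, and both $b^22^b$ and $b^{a+1}$ are $o(\beta)$. Hence, for large $k$, the running time is at most $n\beta$. The depth is $O(\log n)$. For each $\delta$ we eventually have $b\ge b_0$, and then Claim~\ref{claim} bounds the error in every window by $2^{-k/\beta}$.
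\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Use Construction~\ref{con} with the constant $b=b_0$ of Claim~\ref{claim}.
\end{proof}

\begin{remark}[Fixed message length]
It is also shown in~\cite{ADE14} that the error is $2^{-\Omega(n/\log n)}$ when $k$ and $p$ are fixed and $n$ grows. Our stream has period $b^2L\le k^2$, and each period contains $m$ itself. So a bitwise majority vote errs with probability at most $k\exp(-2(\frac12-p)^2\lfloor n/k^2\rfloor)$. A decoder that switches to this rule when $n\ge k^4$ still satisfies both theorems, and has error $2^{-\Omega(n)}$ for fixed $k$ and $p$.
\end{remark}

\begin{thebibliography}{LTCS15}
\small
\bibitem[ADE14]{ADE14} B.~Applebaum, L.~David, and G.~Even. Deterministic rateless codes for BSC. arXiv:1406.0157, 2014. Also in \emph{Proc.\ ITCS}, pages 31--40, 2015.
\bibitem[ADE18]{ADE18} B.~Applebaum, L.~David, and G.~Even. Explicit rateless codes for memoryless binary-input output-symmetric channels. \emph{Theory of Computing}, 14(4):1--29, 2018.
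\bibitem[BIPS12]{BIPS12} H.~Balakrishnan, P.~Iannucci, J.~Perry, and D.~Shah. De-randomizing Shannon: The design and analysis of a capacity-achieving rateless code. arXiv:1206.0418, 2012.
\bibitem[BZ20]{BZ20} B.~Bauwens and M.~Zimand. Universal codes in the shared-randomness model for channels with general distortion capabilities. arXiv:2007.02330, 2020.
\bibitem[Che09]{Che09} M.~Cheraghchi. Capacity achieving codes from randomness condensers. arXiv:0901.1866, 2009.
\bibitem[DP82]{DP82} P.~Delsarte and P.~Piret. Algebraic constructions of Shannon codes for regular channels. \emph{IEEE Trans.\ Inform.\ Theory}, 28(4):593--599, 1982.
\bibitem[Eli55]{Eli55} P.~Elias. Coding for noisy channels. \emph{IRE Convention Record}, part 4, pages 37--46, 1955.
\bibitem[ETW12]{ETW12} U.~Erez, M.~Trott, and G.~Wornell. Rateless coding for Gaussian channels. \emph{IEEE Trans.\ Inform.\ Theory}, 58(2):530--547, 2012.
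\bibitem[For66]{For66} G.~D. Forney. \emph{Concatenated Codes}. MIT Press, 1966.
\bibitem[GI05]{GI05} V.~Guruswami and P.~Indyk. Linear-time encodable/decodable codes with near-optimal rate. \emph{IEEE Trans.\ Inform.\ Theory}, 51(10):3393--3400, 2005.
\bibitem[HHM15]{HHM15} S.-N. Hong, D.~Hui, and I.~Mari\'c. Capacity-achieving rate-compatible polar codes. arXiv:1510.01776, 2015.
\bibitem[HLW06]{HLW06} S.~Hoory, N.~Linial, and A.~Wigderson. Expander graphs and their applications. \emph{Bull.\ Amer.\ Math.\ Soc.}, 43(4):439--561, 2006.
\bibitem[HV16]{HV16} B.~Haeupler and A.~Velingker. Bridging the capacity gap between interactive and one-way communication. arXiv:1605.08792, 2016.
\bibitem[Jus72]{Jus72} J.~Justesen. A class of constructive asymptotically good algebraic codes. \emph{IEEE Trans.\ Inform.\ Theory}, 18(5):652--656, 1972.
\bibitem[LTCS15]{LTCS15} B.~Li, D.~Tse, K.~Chen, and H.~Shen. Capacity-achieving rateless polar codes. arXiv:1508.03112, 2015.
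\bibitem[Lub02]{Lub02} M.~Luby. LT codes. In \emph{Proc.\ FOCS}, pages 271--280, 2002.
\bibitem[Sho06]{Sho06} A.~Shokrollahi. Raptor codes. \emph{IEEE Trans.\ Inform.\ Theory}, 52(6):2551--2567, 2006.
\bibitem[Spi96]{Spi96} D.~Spielman. Linear-time encodable and decodable error-correcting codes. \emph{IEEE Trans.\ Inform.\ Theory}, 42(6):1723--1731, 1996.
\bibitem[SS96]{SS96} M.~Sipser and D.~Spielman. Expander codes. \emph{IEEE Trans.\ Inform.\ Theory}, 42(6):1710--1722, 1996.
\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{app}

This appendix proves Lemma~\ref{lem:outer}. The arguments are those of Sipser and Spielman~\cite{SS96} and Spielman~\cite{Spi96}, and we claim no novelty for them. To raise the rate, we leave the first few layers of check bits untransmitted. We rely on three textbook facts.

\begin{fact}\label{fact}
\begin{enumerate}
\item (Gilbert--Varshamov.) There is an $\alpha>0$ such that, for every large $d$ divisible by $4$, some linear map $\varphi:\F^d\to\F^{d/4}$ gives a code $\{(u,\varphi(u))\}$ of distance greater than $13\alpha d$.
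\item (Margulis, Gabber--Galil; see~\cite[Section~8]{HLW06}.) For every $M$ there is an $8$-regular multigraph on $\mathbb{Z}_M^2$, defined by fixed affine maps, whose nontrivial eigenvalues have absolute value at most $5\sqrt2<8$.
\item (Expander mixing; see~\cite[Section~2]{HLW06}.) Suppose that a $d$-regular multigraph on $N$ vertices has nontrivial eigenvalues of absolute value at most $\lambda d$. Then any set of at most $\sigma$ vertices of its bipartite double cover spans at most $d\sigma(\sigma/N+\lambda)$ edges.
\end{enumerate}
\end{fact}

\subsection{Error reduction}

Call a map \emph{local} if each output bit depends on $O(1)$ input bits and each input bit influences $O(1)$ output bits.

\begin{lemma}\label{lem:reduce}
There is a constant $\eps\in(0,1)$ such that, for every power of two $\ell\ge2$, there are a local linear map $T:\F^\ell\to\F^{\ell/2}$ and a local map $D:\F^\ell\times\F^{\ell/2}\to\F^\ell$, constructible in time $O(\ell)$, with the following property. If $\dist(x',x)\le w$ and $\dist(y',Tx)\le w$ for some real $w\le\eps\ell$, then $\dist(D(x',y'),x)\le w/2$.
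\end{lemma}

\begin{proof}
Take a fixed power of the graphs in Fact~\ref{fact}(2). Choose its degree $d_0$, a power of $8$, so large that $\lambda\le\alpha/24$ and that Fact~\ref{fact}(1) applies to $d_0$ and $2d_0$. Let $\eps=\min\{\alpha^2/72,1/d_0\}$. If $\ell<d_0$, then $w<1$ and there are no errors, so we may take any linear $T$ and $D(x',y')=x'$.

Otherwise write $\ell=dN$, with $d\in\{d_0,2d_0\}$ and $N$ a power of $4$. Take the bipartite double cover of our graph on $N$ vertices, doubling each edge if $d=2d_0$. It has $\ell$ edges, on which we place the bits of $x$. Let $x_v$ denote the $d$ bits at a vertex $v$, and set $Tx=(\varphi(x_v))_v$. This has length $2N\cdot d/4=\ell/2$.

Put $\rho=\alpha d$. To compute $D$, each vertex $v$ looks for a word $(u,\varphi(u))$ within distance $\rho$ of $(x'_v,y'_v)$. There is at most one. If it finds one, it asks to flip the edges on which $u$ and $x'_v$ differ. An edge is flipped if at least one endpoint asks for it.

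Let $w_v$ be the number of errors in $(x'_v,y'_v)$, so that $\sum_vw_v\le3w$. A correct bit is flipped only at the request of a vertex that found a wrong word, and such a vertex has $w_v>12\rho$. There are at most $w/(4\rho)$ of these vertices, each making at most $\rho$ requests. They create at most $w/4$ errors. A wrong bit survives only if both of its endpoints have $w_v>\rho$. There are at most $\sigma=3w/\rho$ such vertices, and $\sigma/N=3w/(\alpha\ell)\le\alpha/24$. By Fact~\ref{fact}(3), they span at most $d\sigma\alpha/12=w/4$ edges.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:outer}}

\paragraph{Encoding.}
Pad $m$ with zeros to a word $m_0$ of length $2^h$, where $k\le2^h<2k$. Let $\ell_i=2^{h-i}$, and define $m_{i+1}=Tm_i$ for $0\le i<h$. Going back from $i=h$, define
\[
z_h=(m_h,m_h,m_h,m_h),\qquad z_i=(m_i,\;z_{i+1},\;Tz_{i+1}).
\]
Then $m_i$ has length $\ell_i$ and $z_i$ has length $4\ell_i$. Let $t=\lceil\log b\rceil+3$, so that $8b\le2^t<16b\le k$ and $t<h$. The codeword is $(m,z_t)$, and its redundancy is $4\ell_t\le k/b$. It is computed in time $O(k)$ and depth $O(h)$.

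\paragraph{Decoding.}
Let $\Delta\ge1$ be a constant bound on the number of output bits of $T$ that one input bit influences. Since $2^t<b^5$, there is an absolute constant $a$ with $b^a\ge(2\Delta)^t/\eps$ for all $b\ge2$. The number of errors is then at most $k/b^a\le\eps\ell_t/\Delta^t$.

The first stage finds, for every $i$, an estimate $m_i'$ of $m_i$ with at most $\eps\ell_i$ errors. Let $m_0'$ be the received message part, padded with zeros. For $i<t$ take $m_i'=T^im_0'$, which has at most $\Delta^i\cdot\eps\ell_t/\Delta^t\le\eps\ell_i$ errors. For $i\ge t$ we maintain an estimate $z_i'$ of $z_i$ with at most $\eps\ell_i$ errors, starting from the received $z_t'$. Its first part is $m_i'$. For $i<h$, applying $D$ to its other two parts gives $z'_{i+1}$, with at most $\eps\ell_i/2=\eps\ell_{i+1}$ errors. Note that $m_h'$ is exact, because $\eps\ell_h<1$.

The second stage repeats the following step $h$ times: simultaneously for all $i<h$, replace $m_i'$ by $D(m_i',m_{i+1}')$. By Lemma~\ref{lem:reduce} and induction, after $\tau$ steps each $m_i'$ has at most $\eps\ell_i2^{-\tau}$ errors. After $h$ steps, $m_0'=m_0$.

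Both stages have depth $O(h)=O(\log k)$. Sequentially, the first stage and the first step of the second stage take time $O(k)$. In later steps, a bit must be recomputed only if one of the $O(1)$ bits on which it depends has just changed. The bounds above show that $O(k2^{-\tau})$ bits change in step $\tau$, so the total time is $O(k)$. On inputs with too many errors, the decoder stops when it reaches this time bound and outputs zero. \qed

\end{document}
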